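\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\C{\mathcal{C}}
\def\B{\mathcal{B}}
\def\Pp{\mathcal{P}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\CNE{\mathcal{C}_{\rm NE}}
\def\TNE{\widetilde{\mathcal{C}}_{\rm NE}}
\def\CHK{\mathcal{C}_{\rm HK}}
\def\vx{\mathbf{x}}
\def\vy{\mathbf{y}}
\def\vz{\mathbf{z}}
\def\vu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\eps{\epsilon}
\def\E{\mathbb{E}}

\begin{document}
\title{Filling the Receivers: A Short Proof of the\\ Berry--Tse Nash Region Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berry and Tse determined which rate pairs of the two-user linear deterministic interference channel survive selfish choice of codes. We give a short proof of their theorem. Every rational point of the region is reached by one zero-error linear construction, which needs no Han--Kobayashi coding, rate splitting, time sharing or knowledge of the capacity region. The same idea gives a one-bit characterization for the Gaussian channel. There we tighten the original box, and show by example that the inner bound in the arXiv version of Berry and Tse's paper fails without a correction.
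\end{abstract}

\section{Introduction}

When two links share a medium and each picks its own code, a rate pair can be achievable and yet unstable, because one link may gain by changing its code. Berry and Tse \cite{BT} defined the \emph{Nash equilibrium region} of an interference channel (IC) to describe the stable pairs, using a game that also appears in \cite{YTL}. Their main theorem concerns the linear deterministic model of \cite{ADT,BrT}. It says that this region is the capacity region intersected with an explicit box.

The hard part is to build the equilibria. The proof in \cite{BT} takes a Han--Kobayashi scheme \cite{HK} for the desired rates, whose existence comes from the capacity results of \cite{EGC,BrT}. It moves rate between the common and private messages, adds random common messages, and rules out deviations with a multiple-access converse. The extensions to feedback \cite{PTPH,QPGP}, which contain the theorem as a special case in \cite{QPGP}, also use randomized Han--Kobayashi schemes. The earlier paper \cite{BT08}, as summarized in \cite[Sec.~V]{BT}, instead time-shares among structured schemes that keep the common signals on separate levels and need no common randomness.

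We design the two transmitted \emph{signals} first and attach messages afterwards. If the output of a receiver is uniformly distributed, its link cannot do better against the given interference. Its rate is then the number of output levels minus the entropy of that interference. So the target rates dictate the two interference entropies, and it remains only to fill both receivers. Filling one receiver is a matter of counting levels. A generic point on the line through the two one-receiver solutions fills both.

This yields three results. First, we prove the theorem of \cite{BT} for all channel parameters, using from information theory only Fano's inequality and the point-to-point coding theorem. The counting and interpolation steps replace Lemmas 3--7 of \cite{BT} and the capacity results behind them. Second, the proof shows that the region is the box cut by a single sum-rate constraint. Third, the same plan applies to the Gaussian IC, where it proves a corrected form of the one-bit theorem of \cite{BT}. The first two results, in Section~\ref{sec:det}, do not depend on the third.

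Several ingredients are borrowed. The two deviations in our converse and the use of random signals to deter a deviation come from \cite{BT08,BT}. The condition that rate plus interference rate should equal the number of output levels is the saturation condition of \cite{BT}, made explicit in \cite{QPGP}. Meeting several rank conditions at once over a large field is the multicast argument of Koetter and M\'edard \cite{KM}, and encoding into cosets goes back to Wyner \cite{Wy}. Statement numbers for \cite{BT} refer to its arXiv version of July 2010.

\section{Problem Formulation}

We use the game of \cite{BT}. Throughout, $\{i,j\}=\{1,2\}$ and logarithms are in base 2.

A strategy of user $i$ consists of a block length $N_i$, a number $B_i$ of message bits, and an encoder. Its rate is $R_i=B_i/N_i$. On each block the encoder maps $B_i$ fresh uniform bits and a fresh random variable $\omega_i$ to a codeword. The variable $\omega_i$ is known at both ends of link $i$ and is unknown to link $j$. Receivers decode each bit optimally. In the \emph{$\eps$-game}, user $i$ is paid $R_i$ if its average bit error probability is at most $\eps$ on every block, and $0$ otherwise. A strategy pair is \emph{reliable} if both users meet this threshold, which a user with no bits always does. It is an \emph{$\eta$-NE} if neither user can gain more than $\eta$ by switching to any other strategy, of any block length.

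The capacity region $\C$ is the closure of the set of rate pairs that have a reliable strategy pair for every $\eps>0$. The Nash equilibrium region $\CNE$ is the closure of the set of pairs $(R_1,R_2)$ with the following property: for every $\eta>0$ and all sufficiently small $\eps$, some reliable $\eta$-NE has rates $(R_1,R_2)$.

The constructions in \cite{BT} reach the target rates only to within $\eta$. Let $\TNE$ be the region obtained by allowing this slack in the definition. Then\footnote{For the second inclusion, a user can pass to any smaller rational rate by grouping blocks and moving its least reliable bits into $\omega_i$. This does not change the law of its signal.}
\[
\CNE\subseteq\TNE\subseteq\C .
\]
Our deterministic theorem covers both definitions.

Given two strategies, let $N$ be a common multiple of their block lengths. Successive super-blocks of length $N$ are i.i.d., and $\vx_i,\vy_i$ denote the input and output of link $i$ on one of them. We use two standard facts \cite{Gal}.

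\emph{Fano's inequality for bits.} Let $\eps<1/2$ and let $\delta$ be the binary entropy of $\eps$. If user $i$ meets the error threshold, then
\begin{equation}\label{eq:fano}
(1-\delta)NR_i\le I(\text{message};\vy_i\mid\omega_i)\le I(\vx_i;\vy_i).
\end{equation}

\emph{The coding theorem.} If user $j$'s signal is i.i.d.\ over stretches of length $N$, then user $i$ faces a memoryless channel. For any admissible law of $\vx_i$, a random code with letters drawn from that law meets the error threshold at any rational rate below $I(\vx_i;\vy_i)/N$. If the codebook is taken to be $\omega_i$, the signal seen by link $j$ consists exactly of i.i.d.\ copies of $\vx_i$.

\section{The Linear-deterministic IC}\label{sec:det}

\subsection{Deterministic Channel Model}

The channel is given by nonnegative integers $n_{11},n_{12},n_{21},n_{22}$ with maximum $q$. Each input is a column of $q$ bits, called levels. Receiver $i$ has $m_i=\max(n_{ii},n_{ij})$ levels, numbered from the bottom. The top $n_{ii}$ input levels of user $i$ land in order on its levels $n_{ii},\dots,1$. The top $n_{ij}$ input levels of user $j$ land on its levels $n_{ij},\dots,1$. Bits on the same level add modulo two.

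The top $n_{ji}$ levels of user $i$ are its \emph{common} levels. Their content over a super-block, denoted $\vv_i$, is the interference at receiver $j$. Put
\[
p_i=(n_{ii}-n_{ji})^+,\qquad L_i=(n_{ii}-n_{ij})^+=m_i-n_{ij},\qquad b_i=\min(L_i,n_{ji}).
\]
The next $p_i$ levels of user $i$ are \emph{private}. They land on levels $p_i,\dots,1$ of receiver $i$ and do not reach receiver $j$. The top $L_i$ levels of user $i$ arrive at receiver $i$ above the interference, and $b_i$ of these are common.

\subsection{Main Results}

Let $\B$ be the box $L_i\le R_i\le U_i$, $i=1,2$, where
\[
U_i=\min(n_{ii},\,m_i-b_j).
\]
This equals $n_{ii}-\min(L_j,n_{ij})$ if $n_{ij}\le n_{ii}$, and $\min((n_{ij}-L_j)^+,n_{ii})$ otherwise. So $\B$ is the box of \cite{BT}. Define the polygon
\[
\Pp=\{(R_1,R_2)\in\B:\ R_1+R_2\le\min(m_1+p_2,\ m_2+p_1)\}.
\]

\begin{theorem}\label{thm:det}
$\CNE=\TNE=\C\cap\B=\Pp$.
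\end{theorem}

The equality $\CNE=\C\cap\B$ is Theorem 1 of \cite{BT}.

\subsection{Proofs}

We prove the cycle of inclusions $\CNE\subseteq\TNE\subseteq\C\cap\B\subseteq\Pp\subseteq\CNE$.

\subsubsection{Non-equilibrium points}

Given $\vx_i$, the output $\vy_i$ and the interference $\vv_j$ determine each other. Hence $I(\vx_i;\vy_i)=H(\vy_i)-H(\vv_j)$. By \eqref{eq:fano}, a user that meets the error threshold satisfies
\begin{equation}\label{eq:key}
(1-\delta)R_i\le\frac{H(\vy_i)-H(\vv_j)}{N}\le m_i-\frac{H(\vv_j)}{N}.
\end{equation}

\begin{lemma}\label{lem:conv}
$\TNE\subseteq\C\cap\B\subseteq\Pp$.
\end{lemma}

\begin{IEEEproof}
The output $\vy_i$ depends on $\vx_i$ only through its top $n_{ii}$ levels, each of which is common or private. So \eqref{eq:fano} also gives
\[
(1-\delta)R_i\le\min\{n_{ii},\ p_i+H(\vv_i)/N\}.
\]
Add \eqref{eq:key} for user $j$ to the second of these bounds, and let $\eps\to0$. We find that $R_i\le n_{ii}$ and $R_1+R_2\le m_j+p_i$ on $\C$. In particular $\C\cap\B\subseteq\Pp$.

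Now take a reliable $\eta$-NE. User $i$ could send uncoded bits on its top $L_i$ levels, so $R_i\ge L_i-\eta$. We claim that
\begin{equation}\label{eq:leak}
H(\vv_j)/N\ge b_j-\eta-\delta R_j .
\end{equation}
We may assume $b_j>0$, so that $n_{jj}=m_j$. A uniform input would then make $\vy_j$ uniform, and the coding theorem gives
\[
R_j+\eta\ge m_j-H(\vv_i)/N .
\]
The top $b_j$ levels of $\vy_j$ are part of $\vv_j$, so $H(\vy_j)\le H(\vv_j)+N(m_j-b_j)$. Thus \eqref{eq:key} gives
\[
(1-\delta)R_j\le H(\vv_j)/N-b_j+m_j-H(\vv_i)/N\le H(\vv_j)/N-b_j+R_j+\eta ,
\]
which is \eqref{eq:leak}. Insert \eqref{eq:leak} in \eqref{eq:key} and let $\eps,\eta\to0$. This gives $R_i\le m_i-b_j$ on $\TNE$, so $\TNE\subseteq\B$.
\end{IEEEproof}

\subsubsection{Achievable Nash Equilibria}

Fix a point of $\Pp$ with integer coordinates. In view of \eqref{eq:key}, we want user $j$ to cause interference of entropy
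\[
c_j=m_i-R_i .
\]
In terms of $c_1,c_2$, the inequalities defining $\Pp$ say that $c_j\le n_{ij}$ and
\begin{equation}\label{eq:budget}
c_i\ge b_i,\qquad c_j\ge m_i-n_{ii},\qquad c_1+c_2\ge m_i-p_i
\end{equation}
for $i=1,2$. These are just the conditions needed to fill receiver $i$.

\begin{lemma}\label{lem:cover}
Fix $i$. One can select $c_1$ common levels of user 1 and $c_2$ common levels of user 2 so that every level of receiver $i$ is hit by a selected level or by a private level of user $i$.
\end{lemma}

\begin{IEEEproof}
The private levels hit the bottom $p_i$ levels. Each of the other $m_i-p_i$ levels can be hit by a common level of at least one user. Of these, $b_i$ can be hit only by user $i$, and $m_i-n_{ii}$ only by user $j$. The first two inequalities in \eqref{eq:budget} let each user take the levels that it alone can hit. The third lets the two users share out the rest. Complete the selections arbitrarily to sizes $c_1$ and $c_2$, which is possible because $c_1\le n_{21}$ and $c_2\le n_{12}$.
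\end{IEEEproof}

The two receivers may call for different selections. To reconcile them, let $F$ be the field with $2^d>4q$ elements, and read $d$ consecutive bits on a level as one element of $F$. A block of $d$ channel uses is then one use of the same channel over $F$. Let $A_i:F^q\to F^{m_i}$ be the linear map from transmitter $i$ to receiver $i$.

\begin{lemma}\label{lem:mix}
There are subspaces $\W_1,\W_2\subseteq F^q$ such that, for $i=1,2$, the image $\V_j$ of $\W_j$ at receiver $i$ satisfies
\[
\dim\V_j=c_j\qquad\text{and}\qquad A_i\W_i+\V_j=F^{m_i}.
\]
\end{lemma}

\begin{IEEEproof}
Let $G_k^{(i)}$ be the $0$--$1$ matrix that places $c_k$ symbols on the common levels of user $k$ selected for receiver $i$ in Lemma~\ref{lem:cover}. For $t\in F$ put
\[
G_k(t)=(1-t)\,G_k^{(1)}+t\,G_k^{(2)} .
\]
Let $\W_k$ consist of the inputs with $G_k(t)u_k$ on the common levels, $w_k$ on the private levels, and zeros elsewhere, where $u_k\in F^{c_k}$ and $w_k\in F^{p_k}$.

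We need four linear maps to have full rank. The maps $G_1(t)$ and $G_2(t)$ must be injective, and the maps from $(u_1,u_2,w_i)$ to the output of receiver $i$, $i=1,2$, must be onto. By Lemma~\ref{lem:cover}, each of these four conditions holds at $t=0$ or at $t=1$. So each is guaranteed by the nonvanishing of a minor that is a nonzero polynomial in $t$ of degree at most $q$. Since $|F|>4q$, some $t$ is a root of none of the four minors.
\end{IEEEproof}

\begin{lemma}\label{lem:ach}
$\Pp\subseteq\CNE$.
\end{lemma}

\begin{IEEEproof}
Start with the integer point above. The quotient $F^{m_i}/\V_j$ has dimension $m_i-c_j=R_i$. Use its $2^{dR_i}$ elements as the messages of user $i$. By Lemma~\ref{lem:mix}, the linear map
\[
\W_i\to F^{m_i}/\V_j,\qquad x\mapsto A_ix+\V_j,
\]
is onto. To send a message, user $i$ transmits a uniformly random preimage of it. Receiver $i$ reduces its output modulo $\V_j$, which removes the interference. So user $i$ has rate $R_i$ and makes no errors.

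All messages have equally many preimages, so user $j$'s input is uniform on $\W_j$. Its interference is therefore uniform on $\V_j$, with entropy $m_i-R_i$ per channel use. By \eqref{eq:key}, any strategy of user $i$ that meets the error threshold has rate at most $R_i/(1-\delta)$. For every $\eta>0$, the pair is thus an $\eta$-NE once $\eps$ is small enough.

Next take a rational point of $\Pp$, with common denominator $K$. List the bits of $K$ channel uses by level first and by time second. They form one use of the channel with parameters $Kn_{11},Kn_{12},Kn_{21},Kn_{22}$, whose polygon is $K\Pp$. Apply the construction to the integer point $(KR_1,KR_2)$ of that polygon. On the original channel it gives zero-error rates $R_i$ and interference entropies $m_i-R_i$ per use, so \eqref{eq:key} limits deviations as before. Finally, $\Pp$ has rational vertices and $\CNE$ is closed.
\end{IEEEproof}

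Lemmas~\ref{lem:conv} and~\ref{lem:ach} prove Theorem~\ref{thm:det}.

As an example, let $n_{11}=n_{22}=4$, $n_{12}=n_{21}=3$ and $(R_1,R_2)=(3,2)$. Then $c_1=2$ and $c_2=1$. User 1 can select its top two levels for both receivers. Receiver 1 then needs the second level of user 2, while receiver 2 needs the first. Listing levels from the top, the interpolated signals are
\begin{align*}
x_1&=(u,\ u',\ 0,\ w_1), & y_1&=(u,\ u'+tv,\ (1-t)v,\ w_1),\\
x_2&=(tv,\ (1-t)v,\ 0,\ w_2), & y_2&=(tv,\ u+(1-t)v,\ u',\ w_2).
\end{align*}
Both receivers are full whenever $t\ne0,1$.

\section{The Gaussian IC}

We now replace ``uniform output'' by ``output of nearly maximal differential entropy.'' The results here concern $\TNE$. Some slack in the rates is unavoidable, since codes have rational rates while the region may be a single irrational point, as happens when there is no interference.

\subsection{Gaussian Channel Model}

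Over $N$ uses,
\[
\vy_i=h_{ii}\vx_i+\vv_j,\qquad \vv_j=h_{ij}\vx_j+\vz_i .
\]
The noises $\vz_i$ are standard complex Gaussian vectors, and the power constraint is normalized to $\E\|\vx_i\|^2\le N$ on each block. Below, every vector written $\vz$ or $\vz'_k$ is a further independent standard Gaussian vector. Put $S_i=|h_{ii}|^2$, $J_i=|h_{ij}|^2$ and $T_i=1+S_i+J_i$. For $0\le\rho\le1$ define
\[
b_i(\rho)=\log\frac{T_i}{1+J_i+\rho S_i},\qquad L_i=b_i(0),\qquad \sigma_i=\frac{1}{\max(1,J_j)} .
\]

\subsection{Main Results}

Let $\B$ be the box $L_i\le R_i\le U_i$, and let $\B^-$ be the box $L_i\le R_i\le\max(L_i,U_i-1)$, where
\begin{equation}\label{eq:UG}
U_i=\min\{\log(1+S_i),\ \log T_i-b_j(\sigma_j)\}.
\end{equation}
Choose private powers $\rho_i\in\{0,\sigma_i\}$, which includes the choice made in \cite{BT}, and put $\nu_i=1+\rho_jJ_i$. As in \cite{BT}, $\CHK$ is the set of pairs with a nonnegative split $R_i=R_{ic}+R_{ip}$ such that, for $i=1,2$,
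\begin{equation}\label{eq:HK}
\begin{aligned}
R_i+R_{jc}&\le\log(T_i/\nu_i), &\quad R_{ip}+R_{jc}&\le\log\big((1+J_i+\rho_iS_i)/\nu_i\big),\\
R_{ip}&\le\log(1+\rho_iS_i/\nu_i), & R_i&\le\log(1+S_i/\nu_i).
\end{aligned}
\end{equation}
Regions of this kind approximate $\C$ to within one bit \cite{ETW}. Our proofs use only the inequalities \eqref{eq:HK}.

\begin{theorem}\label{thm:G}
$\CHK\cap\B^-\subseteq\TNE\subseteq\C\cap\B$. Under strong interference ($J_1\ge S_2$ and $J_2\ge S_1$), with $\rho_1=\rho_2=0$,
\[
\TNE=\C\cap\B=\CHK\cap\B=\CHK\cap\{R_1\ge L_1,\ R_2\ge L_2\}.
\]
\end{theorem}

Theorem 2 of \cite{BT} has the same form with a different upper corner $U_i'$. It is obtained by replacing $\sigma_j$ in \eqref{eq:UG} with $\sigma'_j=\max\{\sigma_j,\min(1,J_j/S_j)\}$. Since $\sigma_jS_j\le\sigma_j'S_j\le\sigma_jS_j+J_j$, we have
\[
U_i\le U_i'\le U_i+1 .
\]
So Theorem~\ref{thm:G} implies the outer bound and the strong-interference statement of \cite{BT}. It also implies their inner bound with $U_i'-2$ in place of $U_i'-1$. The inner bound as printed cannot be recovered, for the following reason.

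\begin{proposition}\label{prop:ce}
Let $S_1=S_2=2^{20}$, $J_1=J_2=2^{15}$ and $\rho_1=\rho_2=2^{-15}$. The pair $(7,15)$ lies in $\CHK$ and satisfies $L_i\le R_i\le U_i'-1$, but it is not in $\TNE$.
\end{proposition}

The step that fails is in the proof of \cite[Lemma 15]{BT}. In our notation it uses $U_2'+b_1(\sigma_1)\le\log T_2$, which holds for $U_2$ but need not hold for $U_2'$.

\subsection{Proofs}

\subsubsection{Non-equilibrium points}

Define the nondecreasing function $f_i(\gamma)=I(\vx_i;\sqrt\gamma\,\vx_i+\vz)/N$. We have $I(\vx_i;\vy_i)=h(\vy_i)-h(\vv_j)$, and Gaussian vectors maximize entropy for a given power. So \eqref{eq:fano} gives
\begin{align}
(1-\delta)R_i&\le\log(\pi eT_i)-h(\vv_j)/N=\log T_i-f_j(J_i),\label{eq:keyG}\\
(1-\delta)R_i&\le f_i(S_i)\le\log(1+S_i).\label{eq:p2pG}
\end{align}
The next lemma is the noisy-copy argument of \cite[Lemma 9]{BT}, with the noise level left free.

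\begin{lemma}\label{lem:convG}
At a reliable $\eta$-NE, $R_i\ge L_i-\eta$, and $f_i(1/\rho)\ge b_i(\rho)-\eta-\delta R_i$ for $0<\rho\le1$.
\end{lemma}

\begin{IEEEproof}
Let $g(\rho)=h(\sqrt{\rho S_i}\,\vz+\vv_j)/N$ for $0\le\rho\le1$. The entropy power inequality \cite{CT} says that $2^{h(\cdot)/N}$ is superadditive over independent vectors in $\mathbb C^N$. Hence $2^{g(1)}\ge2^{g(\rho)}+\pi e(1-\rho)S_i$. Also $2^{g(\rho)}\le\pi e(1+J_i+\rho S_i)$. Together these give $g(1)-g(\rho)\ge b_i(\rho)$.

User $i$ could switch to a Gaussian code, so $R_i+\eta\ge g(1)-g(0)\ge L_i$. By \eqref{eq:fano},
\[
h(\vy_i)/N\ge g(0)+(1-\delta)R_i\ge g(1)-\eta-\delta R_i .
\]
With $\vx'=\vx_i+\sqrt\rho\,\vz$, data processing gives
\[
Nf_i(1/\rho)=I(\vx_i;\vx')\ge I(\vy_i;\vx')\ge h(\vy_i)-h(\vy_i-h_{ii}\vx')=h(\vy_i)-Ng(\rho).
\]
The last two displays prove the claim.
\end{IEEEproof}

It follows that $f_j(J_i)\ge b_j(\sigma_j)-\eta-\delta R_j$. This is the lemma if $J_i>1$, and it is trivial otherwise because $b_j(1)=0$. Now \eqref{eq:keyG} and \eqref{eq:p2pG} give $\TNE\subseteq\C\cap\B$.

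\subsubsection{Achievable Nash Equilibria}

Random lists take the place of subspaces. The next lemma is a form of multiple-access resolvability \cite{St,FBS}, and its Jensen step is the one in \cite{HoK}.

\begin{lemma}\label{lem:res}
Fix $c_1,c_2\ge0$, $\alpha_1,\alpha_2\in\mathbb C$ and $\lambda>0$. For $k=1,2$, independently draw a list of $\lceil2^{Nc_k}\rceil$ i.i.d.\ standard Gaussian vectors in $\mathbb C^N$, and let $\vu_k$ be a uniformly chosen entry. Let $\vy=\alpha_1\vu_1+\alpha_2\vu_2+\sqrt\lambda\,\vz$, and let $\theta_N$ be $h(\vy)/N$ computed with the lists held fixed. Then $\theta_N$ converges in probability to
\[
\theta=\min_{A\subseteq\{1,2\}}\{c_A+\log(\pi e\lambda_A)\},\qquad c_A=\sum_{k\in A}c_k,\quad \lambda_A=\lambda+\sum_{k\notin A}|\alpha_k|^2 .
\]
\end{lemma}

\begin{IEEEproof}
Let $P_k$ be the average power per symbol of list $k$, so that $\E|P_k-1|\to0$. Revealing the chosen indices for $k\in A$ shows that
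\[
\theta_N\le c_A+\frac2N+\log\Big(\pi e\Big(\lambda+\sum_{k\notin A}|\alpha_k|^2P_k\Big)\Big).
\]
Thus $\E(\theta_N-\theta)^+\to0$, and it suffices to prove $\liminf\E\theta_N\ge\theta$.

Given the lists, the density of $\vy$ is an average of Gaussian densities, one for each pair of indices. Evaluate it at $\vy$, and take its expectation over the entries that were not chosen. A pair that agrees with the chosen indices exactly on $A$ contributes $\phi_A$, the density of $\mathcal{CN}(0,\lambda_AI)$ at $\vy-\sum_{k\in A}\alpha_k\vu_k$. Such pairs form a fraction at most $2^{-Nc_A}$ of all pairs. By Jensen's inequality,
\[
N\,\E\theta_N\ge-\E\log\sum_A2^{-Nc_A}\phi_A\ge\E\min_A\{Nc_A-\log\phi_A\}-2 .
\]
Averaged over the lists, $\vy-\sum_{k\in A}\alpha_k\vu_k$ has law $\mathcal{CN}(0,\lambda_AI)$. So $-\frac1N\log\phi_A\to\log(\pi e\lambda_A)$ in mean, by the law of large numbers.
\end{IEEEproof}

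The conditions in the following lemma are the counterpart of \eqref{eq:budget}.

\begin{lemma}\label{lem:achG}
Let $\rho_1,\rho_2\in[0,1]$ be arbitrary, let $R_i\ge L_i$, and put $\nu_i=1+\rho_jJ_i$ and $c_j=\log(T_i/\nu_i)-R_i$. Suppose that for $i=1,2$,
\[
\text{(a$_i$)}\ \ c_i\ge b_i(\rho_i),\qquad
\text{(b$_i$)}\ \ c_j\ge\log\frac{T_i}{\nu_i+S_i},\qquad
\text{(c$_i$)}\ \ c_1+c_2\ge\log\frac{T_i}{\nu_i+\rho_iS_i}.
\]
Then $(R_1,R_2)\in\TNE$.
\end{lemma}

\begin{IEEEproof}
By (a$_i$), $c_i\ge0$. Draw lists as in Lemma~\ref{lem:res} and put $\vx_k=\sqrt{1-\rho_k}\,\vu_k+\sqrt{\rho_k}\,\vz_k'$. Apply that lemma to $\vy_i$, with $\lambda=\nu_i+\rho_iS_i$. The three conditions say that $A=\emptyset$ attains the minimum. Apply it also to $\vv_j$, with $\lambda=\nu_i$ and $\alpha_i=0$. Here $A=\{j\}$ attains the minimum, because $R_i\ge L_i$. Hence, in probability,
\[
h(\vy_i)/N\to\log(\pi eT_i),\qquad h(\vv_j)/N\to\log(\pi eT_i)-R_i .
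\]
By the central limit theorem, both lists have power at most $1$ with probability tending to $1/4$. So for any $\zeta>0$ we can fix $N$ and two lists that obey the power constraint and bring all four entropies strictly within $\zeta$ of their limits.

Now $I(\vx_i;\vy_i)/N>R_i-2\zeta$. Let each user employ a random code with letters distributed as $\vx_i$, keeping the codebook in $\omega_i$. By the coding theorem the pair is reliable at rates in $[R_i-3\zeta,R_i]$. By \eqref{eq:keyG}, no deviation earns more than $(R_i+\zeta)/(1-\delta)$. For small $\eps$ the pair is therefore a $5\zeta$-NE.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:G}]
The outer bound was proved above. Take a pair in $\CHK$ with $R_i\ge L_i$ for both $i$. The first inequality of \eqref{eq:HK} says that $c_j\ge R_{jc}$. The fourth is (b$_i$). The third gives (c$_i$), since
\[
c_1+c_2\ge R_{ic}+c_j=\log(T_i/\nu_i)-R_{ip}.
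\]
If $\rho_i=0$, then $R_{ip}=0$ and $c_i\ge R_i\ge L_i$, which is (a$_i$). If $\rho_i=\sigma_i$ and $R_j\le U_j-1$, then $\nu_j\le2$ and $c_i\ge\log T_j-1-R_j\ge b_i(\sigma_i)$, which is again (a$_i$).

So on $\B^-$, condition (a$_i$) can fail only if $R_j=L_j$. For each $i$ at which it fails, reset $\rho_i=1$. This makes $c_i=0$ and $\nu_j=1+J_j$. If both powers are reset, all six conditions read $0\ge0$. If only $\rho_i$ is reset, then (a$_i$) and (b$_j$) read $0\ge0$, while (a$_j$) and (b$_i$) are unchanged. Also (c$_i$) becomes (b$_i$), and (c$_j$) becomes (a$_j$). In every case Lemma~\ref{lem:achG} applies, which proves the inner bound.

Under strong interference, $f_j(S_j)\le f_j(J_i)$. Then \eqref{eq:keyG} and \eqref{eq:p2pG} show that every point of $\C$ satisfies $R_1+R_2\le\log T_i$ and $R_j\le\log(1+S_j)\le\log(1+J_i)$. So $\C\subseteq\CHK$ when $\rho_1=\rho_2=0$. For these powers we showed above that every point of $\CHK$ with $R_i\ge L_i$ for both $i$ satisfies Lemma~\ref{lem:achG}. Together with the outer bound, this gives the stated equalities.
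\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:ce}]
Drop the subscripts on $S,J,T$. The right sides of \eqref{eq:HK} exceed $19$, $14$, $4$ and $19$, in reading order. So the split $(R_{1c},R_{1p},R_{2c},R_{2p})=(4,3,11,4)$ is feasible. Also $L_i<7$ and $U_i'=\log(1+2J)>16$.

Suppose $(7,15)\in\TNE$, and let $\eps,\eta\to0$ along the corresponding equilibria. By \eqref{eq:keyG} for user 2 and Lemma~\ref{lem:convG} for user 1,
\[
f_1(J)\le\log\frac TJ+o(1),\qquad f_1(J/2)\ge\log\frac{T}{J+65}-o(1).
\]
For an integer $k$, $Nf_1(kJ/2)$ is the information about $\vx_1$ in $k$ conditionally independent observations, each at signal-to-noise ratio $J/2$. Its increments in $k$ are nonincreasing, because conditioning reduces entropy. Since $S=64\cdot J/2$,
\[
f_1(S)\le f_1(J)+62\,\big(f_1(J)-f_1(J/2)\big)\le\log\frac TJ+62\log\Big(1+\frac{65}{J}\Big)+o(1)<5.3+o(1).
\]
This contradicts \eqref{eq:p2pG} with $R_1\to7$.
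\end{IEEEproof}

\section{Conclusions}

For the deterministic IC, the inequalities that describe the Nash equilibrium region are exactly the counting conditions for filling each receiver. Interpolation fills both at once, and the messages are the cosets of the interference. The resulting equilibria have no errors, and their receivers never use the encoders' randomness.

For the Gaussian IC, three analogous conditions per receiver give the one-bit theorem with the corrected corner \eqref{eq:UG}. We have not determined the Gaussian region exactly. Proposition~\ref{prop:ce} exhibits a constraint that involves both users: an equilibrium signal that causes close to the least possible interference can carry little private information.

\end{document}
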